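# GAUGE THEOREMS AND A WIENER CRITERION FOR ELLIPTIC OPERATORS WITH CRITICAL COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

We study the Dirichlet problem for $\frac12\nabla\cdot(A\nabla)+\mathbf b\cdot\nabla-\operatorname{div}(\widehat{\mathbf b}\,\cdot)+q$ in an arbitrary bounded domain, with $A$ merely measurable. For infinitesimally form-bounded coefficients, we show that the gauge is finite exactly when the principal eigenvalue is positive, and we represent the solutions by time reversal. For Kato class coefficients, we give necessary and sufficient conditions for two-sided boundedness of the gauge, for regularity of a boundary point, and for solvability of the continuous Dirichlet problem.

*AMS subject classifications.* Primary 60J45, 35J25; secondary 60J57, 31C25.

*Key words and phrases.* Time reversal, gauge theorem, Kato class, Wiener criterion, Dirichlet form, probabilistic representation.

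**1. Introduction.** The probabilistic treatment of the equation $\frac12\Delta u+qu=0$ rests on the gauge theorem. For $q$ in the Kato class, the expected Feynman–Kac functional at the exit time of a bounded domain is either identically infinite or bounded. In the second case the Dirichlet problem is solvable as soon as the domain is regular; see [10], and [9] for operators with a drift. This paper determines what remains of that theory for

$$\mathcal L=\tfrac12\nabla\cdot(A\nabla)+\mathbf b\cdot\nabla-\operatorname{div}(\widehat{\mathbf b}\,\cdot)+q \tag{1.1}$$

in a bounded domain $D\subset\mathbb R^n$, $n\ge2$. The matrix $A$ is symmetric and measurable, with

$$\lambda^{-1}I\le A(x)\le\lambda I,\qquad x\in\mathbb R^n. \tag{1.2}$$

The lower-order coefficients vanish off $D$, and our main hypothesis is

$$J:=|\mathbf b|^2+|\widehat{\mathbf b}|^2+|q|\in\mathbf K_n. \tag{1.3}$$

Membership in the Kato class $\mathbf K_n$ means that $\sup_x\int_0^r s^{1-n}\int_{B(x,s)}J\,dy\,ds\to0$ as $r\to0$. Put $\mathcal E(u,\phi):=\frac12\int A\nabla u\cdot\nabla\phi\,dx$ and

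$$\mathcal Q(u,\phi):=\mathcal E(u,\phi)-\int(\phi\,\mathbf b\cdot\nabla u+u\,\widehat{\mathbf b}\cdot\nabla\phi+qu\phi)\,dx.$$

A function $u\in W^{1,2}_{\rm loc}(U)$ is a weak solution of $-\mathcal Lu=k$ in $U$ if $\mathcal Q(u,\phi)=\int k\phi\,dx$ for all $\phi\in C_c^\infty(U)$.

Let $X$ be the diffusion associated with $\mathcal E$, $M$ its martingale part, $\tau_U$ its exit time from $U$, and $r_t$ the reversal of paths from time $t$. Set

$$\begin{aligned}Z_t:=\exp\Big(&\int_0^t(A^{-1}\mathbf b)(X_s)\,dM_s+\Big(\int_0^t(A^{-1}\widehat{\mathbf b})(X_s)\,dM_s\Big)\circ r_t\\&+\int_0^t\big(q-\tfrac12A^{-1}(\mathbf b-\widehat{\mathbf b})\cdot(\mathbf b-\widehat{\mathbf b})\big)(X_s)\,ds\Big).\end{aligned} \tag{1.4}$$

The *gauge* is $g(x):=\mathbf E_x[Z_{\tau_D}]$. Chen and Zhang [8], Theorems 4.4 and 4.5, obtained the following result.

THEOREM 1.1. *Let $D$ be Lipschitz, $|\mathbf b|+|\widehat{\mathbf b}|\in L^p$ with $p>n$, and $q\in\mathbf K_n$. Suppose that $(1-\varepsilon)I\le A\le I$ on a ball containing $D$, with $\varepsilon$ small enough for Meyers' $W^{1,p}$ estimate. If $g$ is finite at one point, then it is bounded between two positive constants. In that case, for $f\in C(\partial D)$,*

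$$u(x)=\mathbf E_x[Z_{\tau_D}f(X_{\tau_D})] \tag{1.5}$$

*is the unique weak solution of $\mathcal Lu=0$ in $C(\overline D)$ with boundary values $f$.*

C.-Z. Chen, Sun and J. Zhang [5] removed the restriction on $A$. They kept Lipschitz domains and subcritical integrability, and required $q-\operatorname{div}\widehat{\mathbf b}$ to be bounded above by a function of small norm. Arendt and ter Elst [3] solved the continuous Dirichlet problem for bounded coefficients in Wiener regular sets whenever $0$ is not an eigenvalue. With Sauter [4], they showed that subcritical lower-order terms do not change the regular points. At the critical scaling, continuity is known under sufficient conditions on the size of $\widehat{\mathbf b}$: Dini-type Kato conditions in Mourgoglou [21], which includes a Wiener-type test, and $\widehat{\mathbf b}\in L^{n,1}$ in Sakellaris [24].

Our aim is to replace these sufficient conditions by exact ones, assuming only (1.2) and (1.3) and nothing about $\partial D$.

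In Section 2 we need even less, namely that for every $\varepsilon>0$,

$$\int J\phi^2\,dx\le\varepsilon\int|\nabla\phi|^2\,dx+C_\varepsilon\int\phi^2\,dx,\qquad\phi\in W^{1,2}(\mathbb R^n). \tag{1.6}$$

This follows from (1.3). For $n\ge3$ it also holds at the endpoint $\mathbf b,\widehat{\mathbf b}\in L^n$, $q\in L^{n/2}$. Theorem 2.5 says that $g$ is finite at one point if and only if the principal eigenvalue $\lambda_1(D)$ is positive. In that case (1.5) is the unique solution in a generalized sense. For symmetric perturbations of Kato type, such spectral criteria are in [6, 10, 16].

From Section 3 on we assume (1.3). For a bounded open set $\Omega\supset D$, define $v_\Omega\in W^{1,2}_0(\Omega)$ by

$$\mathcal E(v_\Omega,\phi)=\int\widehat{\mathbf b}\cdot\nabla\phi\,dx,\qquad\phi\in C_c^\infty(\Omega). \tag{1.7}$$

We show that every weak solution of $\mathcal Lu=0$ is $e^{v_D}$ times a continuous function. Let $v:=v_{B_0}$ for a fixed ball $B_0\supset\overline D$, and suppose that $\lambda_1(D)>0$. Theorem 4.4 states that, in every bounded domain,

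$$g\asymp1\quad\Longleftrightarrow\quad\mathbf E_x\big[e^{-v(X_{\tau_D})}\big]\asymp e^{-v(x)}.$$

In Lipschitz domains it gives the two-sided estimate $g\asymp e^{v_D}$, whether or not $v_D$ is bounded.

Section 5 contains the boundary criterion (Theorem 5.1):

$$\xi\in\partial D\text{ is regular for }\mathcal L\quad\Longleftrightarrow\quad\xi\text{ is regular for }\Delta\ \text{ and }\lim_{D\ni x\to\xi}v_D(x)=0.$$

Theorem 5.2 then characterizes solvability in $C(\overline D)$. In particular, Theorem 1.1 holds for every $A$ satisfying (1.2), every Wiener regular $D$, and $|\mathbf b|^2+|q|\in\mathbf K_n$, provided that

$$\lim_{r\to0}\sup_x\int_0^r\Big(s^{2-n}\int_{B(x,s)}|\widehat{\mathbf b}|^2\,dy\Big)^{1/2}\frac{ds}s=0. \tag{1.8}$$

This condition includes $\widehat{\mathbf b}\in L^p$ with $p>n$. Section 6 shows that under (1.3) alone, both the gauge bound and solvability in $C(\overline D)$ can fail, even in a ball.

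The transform by $e^v$ is taken from [8]. We add two ingredients. First, $|\nabla v|^2$ is always in the Kato class, so Meyers' estimate is not needed. Second, although $v$ may be unbounded, $v(X_t)$ stays close to a deterministic function of the distance reached by $X$. A continuous martingale with that property cannot move far.

We refer to [12] for Dirichlet form terminology. Sobolev functions are taken quasi-continuous, and elements of $W_0^{1,2}(U)$ are extended by zero. Unless we say "every $x$," pointwise statements, suprema and limits are understood quasi-everywhere (q.e.). A function is called continuous if it agrees q.e. with a continuous one. The relation $\asymp$ means that the ratio lies between two positive constants. We write $m$ for Lebesgue measure and $\|\cdot\|_{1,2}$ for the norm of $W^{1,2}(\mathbb R^n)$.

**2. Probabilistic representation.** In this section we assume (1.2) and (1.6). We first recall some facts from [12, 25]. The transition density of $X$ has two-sided Gaussian bounds, so $\mathbf P_x(\tau_U>t)\le Ct^{-n/2}|U|$. For $w\in W^{1,2}(\mathbb R^n)$, the process $w(X)$ is continuous and has Fukushima's decomposition

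$$w(X_t)-w(X_0)=\int_0^t\nabla w(X_s)\,dM_s+N^w_t.$$

For bounded open $U$, the function $H_Uw(x):=\mathbf E_x[w(X_{\tau_U})]$ is $\mathcal E$-harmonic in $U$, and $w-H_Uw\in W_0^{1,2}(U)$. The Lyons–Zheng decomposition gives

$$\mathbf E_m\Big[\sup_{s\le t}w(X_s)^2\Big]\le C_t\|w\|_{1,2}^2. \tag{2.1}$$

For $B=B(z,r)$, symmetry shows that

$$\int_BH_B(w^2)\,dx\le\sum_{j\ge0}\int\mathbf P_y(\tau_B>j)\,\mathbf E_y\Big[\sup_{s\le1}w(X_s)^2\Big]dy.$$

Hence, by (2.1) and Harnack's inequality,

$$\sup_{B(z,r/2)}H_B(w^2)\le C_r\|w\|_{1,2}^2. \tag{2.2}$$

For a vector field $F\in L^2$, put $I^F_t:=\int_0^t(A^{-1}F)(X_s)\,dM_s$. Let $w_F\in W^{1,2}(\mathbb R^n)$ solve $\mathcal E(w_F,\phi)+\int w_F\phi\,dx=\int F\cdot\nabla\phi\,dx$ for all $\phi\in W^{1,2}(\mathbb R^n)$. Nakao's continuous additive functional (CAF) $\Lambda^F_t:=N_t^{w_F}-\int_0^tw_F(X_s)\,ds$ satisfies

$$\Lambda^F_t=-(I^F_t+I^F_t\circ r_t),\qquad\mathbf P_m\text{-a.e.}; \tag{2.3}$$

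see [7, 22]. As in [8], the reversed integral in (1.4) is interpreted through (2.3). Thus $\log Z$ is a CAF, defined under $\mathbf P_x$ for $x$ outside an exceptional set.

LEMMA 2.1. (i) *Almost surely, $\Lambda^F_t=0$ whenever $\int_0^t|F(X_s)|^2ds=0$.*

(ii) *Let $U$ be bounded and open, $w\in W^{1,2}(\mathbb R^n)$ and $k\in L^1$. If $\mathcal E(w,\phi)=\int(F\cdot\nabla\phi+k\phi)\,dx$ for all $\phi\in C_c^\infty(U)$, then*

$$N^w_t=\Lambda^F_t-\int_0^tk(X_s)\,ds,\qquad t\le\tau_U.$$

PROOF. (i) The event $\{\int_0^t|F(X_s)|^2ds=0\}$ is invariant under $r_t$, and $I_t^F$ vanishes on it. So (2.3) gives the claim under $\mathbf P_m$. Under $\mathbf P_x$, apply this after time $\varepsilon$, when the law of $X$ is absolutely continuous, and let $\varepsilon\to0$.

(ii) Suppose first that the equation holds on all of $\mathbb R^n$. Then $\mathcal E(w-w_F,\phi)=\int(k+w_F)\phi\,dx$. By [12], Section 5.4, $N_t^{w-w_F}=-\int_0^t(k+w_F)(X_s)\,ds$, which is the claim.

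In general, take $\eta\in C_c^\infty(U)$ equal to $1$ on an open set $U'\Subset U$. Then $\eta w$ satisfies the equation on $\mathbb R^n$ with the data

$$\eta F+\tfrac12wA\nabla\eta\qquad\text{and}\qquad\eta k+(F-\tfrac12A\nabla w)\cdot\nabla\eta.$$

These agree with $F$ and $k$ on $U'$, so (i) gives the claim up to $\tau_{U'}$. Let $U'\uparrow U$ and use continuity in $t$. $\square$

Let $v\in W^{1,2}(\mathbb R^n)$ be any function satisfying the equation in (1.7) for $\phi\in C_c^\infty(D)$. Define

$$\mathbf h:=\mathbf b-\widehat{\mathbf b}+A\nabla v,\qquad V:=q+(\mathbf b-\widehat{\mathbf b})\cdot\nabla v+\tfrac12A\nabla v\cdot\nabla v.$$

Lemma 2.1 gives $\Lambda^{\widehat{\mathbf b}}=N^v$ up to $\tau_D$. Therefore, for $t\le\tau_D$,

$$Z_t=e^{v(X_0)-v(X_t)}R_t,\qquad R_t:=\exp\Big(I^{\mathbf h}_t-\tfrac12\langle I^{\mathbf h}\rangle_t+\int_0^tV(X_s)\,ds\Big). \tag{2.4}$$

The next two lemmas are close to the semigroup representations in [11, 20] and to the description of harmonic functions in [18]. We prove them in the form we need.

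LEMMA 2.2. *Let $U\subset D$ be open, $k\in L^2(U)$, and $-\mathcal Lu=k$ weakly in $U$. Then $Z_tu(X_t)+\int_0^tZ_sk(X_s)\,ds$ is a continuous local martingale on $[0,\tau_U)$.*

PROOF. By shrinking $U$ and using a cutoff, we may assume that $u\in W^{1,2}(\mathbb R^n)$. Take $\Phi\in C_c^\infty(\mathbb R^2)$ with $\Phi(s,t)=se^{-t}$ near $[-j,j]^2$. Put $\psi:=\Phi(u,v)$ and $\Phi_i:=(\partial_i\Phi)(u,v)$.

For $\phi\in C_c^\infty(U)$, test the equation for $u$ with $\Phi_1\phi$, which (1.6) permits, and the equation for $v$ with $\Phi_2\phi$. Adding gives $\mathcal E(\psi,\phi)=\int(F\cdot\nabla\phi+k'\phi)\,dx$, where $F=(u\Phi_1+\Phi_2)\widehat{\mathbf b}\in L^2$ and

$$k'=(\mathbf b\cdot\nabla u+qu+k)\Phi_1+(u\widehat{\mathbf b}-\tfrac12A\nabla u)\cdot\nabla\Phi_1+(\widehat{\mathbf b}-\tfrac12A\nabla v)\cdot\nabla\Phi_2\in L^1(U).$$

On the set $\{|u|\vee|v|\le j\}$ we have $\Phi_1=e^{-v}$, $\Phi_2=-\psi$ and $\nabla u=e^v(\nabla\psi+\psi\nabla v)$. Hence, on this set,

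$$F=0,\qquad k'=\mathbf h\cdot\nabla\psi+V\psi+e^{-v}k.$$

By Lemma 2.1, until $X$ leaves this set or $U$,

$$d\psi(X_t)=\nabla\psi(X_t)\,dM_t-(\mathbf h\cdot\nabla\psi+V\psi+e^{-v}k)(X_t)\,dt.$$

Also $dR_t=R_t(dI_t^{\mathbf h}+V(X_t)\,dt)$. By Itô's formula, $R_t\psi(X_t)+\int_0^tR_s(e^{-v}k)(X_s)\,ds$ is a local martingale up to that time. Multiply by $e^{v(X_0)}$ and let $j\to\infty$. $\square$

LEMMA 2.3. *For $w\in W^{1,2}(\mathbb R^n)$ and $t>0$, the function $\chi_t(x):=\mathbf E_x[\sup_{s\le t}Z_s|w(X_s)|]$ is finite q.e.*

PROOF. Fix $p>0$. Put $J_j:=(pJ)\wedge j$ and $y_t(x):=\mathbf E_x[\exp\int_0^tJ_j(X_s)\,ds]-1$. By (1.6),

$$\frac d{dt}\|y_t\|_2^2=-2\mathcal E(y_t,y_t)+2\int J_j(y_t^2+y_t)\,dx\le C\|y_t\|_2^2+C,$$

uniformly in $j$. Hence $\mathbf E_\cdot[\exp(p\int_0^tJ(X_s)\,ds)]\in1+L^2$ for every $p$.

Let $S^F:=\sup_{s\le t}|I^F_s|$. The maximal inequality for exponential supermartingales gives $\mathbf E_x[e^{pS^F}]\le3\,\mathbf E_x[e^{4p^2\langle I^F\rangle_t}]$. So $\mathbf E_\cdot[e^{pS^F}]\in1+L^2$ for $F=\mathbf b$ and $F=\widehat{\mathbf b}$.

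Since $I^F_s\circ r_s=(I^F_t-I^F_{t-s})\circ r_t$, we have, $\mathbf P_m$-a.e.,

$$\sup_{s\le t}\log Z_s\le S^{\mathbf b}+2S^{\widehat{\mathbf b}}\circ r_t+\int_0^tJ(X_s)\,ds.$$

For any ball $B$, reversibility and the Gaussian upper bound yield

$$\mathbf E_m\big[e^{pS^{\widehat{\mathbf b}}\circ r_t};X_0\in B\big]\le\int\mathbf P_x(X_t\in B)^{1/2}\,\mathbf E_x\big[e^{2pS^{\widehat{\mathbf b}}}\big]\,dx<\infty.$$

Hölder's inequality and (2.1) now show that $\chi_t\in L^1_{\rm loc}$ for every $t$.

If $\{\chi_t=\infty\}$ had positive capacity, some compact subset of it would be hit before time $1$ with positive $\mathbf P_m$-measure. The strong Markov property would then make $\chi_{t+1}$ infinite on a set of positive measure, a contradiction. $\square$

By (1.6), $\mathcal Q$ is bounded on $W^{1,2}(\mathbb R^n)$ and $\mathcal Q(\phi,\phi)\ge\frac12\mathcal E(\phi,\phi)-C\|\phi\|_2^2$. For open $U\subset D$, the operator $\mathcal L_U$ associated with $(\mathcal Q,W_0^{1,2}(U))$ therefore has a compact resolvent $G_\alpha=(\alpha-\mathcal L_U)^{-1}$. Its semigroup is positive because $\mathcal Q(\phi^+,\phi^-)=0$ ([23], Theorem 2.6). Put

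$$\lambda_1(U):=\inf\{\operatorname{Re}z:z\in\sigma(-\mathcal L_U)\}.$$

By [2], Proposition 3.11.2, $G_\alpha\ge0$ for $\alpha>-\lambda_1(U)$, and $\lambda_1(U)$ is an eigenvalue of $-\mathcal L_U$ if it is finite. The Faber–Krahn inequality shows that $\lambda_1(U)>0$ when $|U|$ is small. Replacing $q$ by $q-\alpha\mathbf 1_D$ adds $\alpha$ to $\lambda_1$ and multiplies $Z_t$ by $e^{-\alpha t}$ for $t\le\tau_D$.

Call $u\in W^{1,2}_{\rm loc}(U)$ *admissible* if $|u|\le w$ for some $w\in W^{1,2}(\mathbb R^n)$ and $u(X_{\tau_U-}):=\lim_{t\uparrow\tau_U}u(X_t)$ exists a.s. Functions in $W^{1,2}_{\rm loc}(\mathbb R^n)$ or in $W^{1,2}_{\rm loc}(U)\cap C(\overline U)$ are admissible.

LEMMA 2.4. *Suppose that $\lambda_1(U)>0$, $k\in L^2(U)$, and $u$ is an admissible weak solution of $-\mathcal Lu=k$ in $U$. Then, with $\tau=\tau_U$,*

$$u(x)=\mathbf E_x[Z_\tau u(X_{\tau-})]+\mathbf E_x\int_0^\tau Z_tk(X_t)\,dt.$$

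PROOF. For $0\le k'\in L^2(U)$, Lemma 2.2 applied to $G_0k'$ gives a nonnegative local martingale. Thus

$$\mathbf E_x\int_0^\tau Z_tk'(X_t)\,dt\le G_0k'(x)<\infty. \tag{2.5}$$

Lemmas 2.2 and 2.3 and dominated convergence give

$$u(x)=\mathbf E_x[Z_\tau u(X_{\tau-});\tau\le t]+\mathbf E_x[Z_tu(X_t);t<\tau]+\mathbf E_x\int_0^{t\wedge\tau}Z_sk(X_s)\,ds.$$

By (2.5) with $k'=|u|$, the middle term tends to $0$ along some sequence $t_j\to\infty$. If $u(X_{\tau-})\ge0$, monotone convergence finishes the proof.

In general, let $w$ dominate $|u|$. The Fredholm alternative gives $\widetilde w\in w+W_0^{1,2}(U)$ with $\mathcal L\widetilde w=0$ in $U$. By the case just proved, $\mathbf E_x[Z_\tau w(X_\tau)]=\widetilde w(x)<\infty$. So dominated convergence applies. $\square$

A *generalized solution* with data $f\in C(\partial D)$ is an admissible weak solution of $\mathcal Lu=0$ in $D$ such that $u(X_{\tau_D-})=f(X_{\tau_D})$ a.s. Any weak solution in $C(\overline D)$ with boundary values $f$ is one.

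THEOREM 2.5. *Let $D$ be a bounded domain and assume (1.2) and (1.6).*

(i) *The following are equivalent:*

- (a) *$g(x_0)<\infty$ for some $x_0\in D$ outside the exceptional set of $Z$;*
- (b) *$\lambda_1(D)>0$;*
- (c) *$g-1\in W^{1,2}_0(D)$.*

(ii) *If $0$ is not an eigenvalue of $\mathcal L_D$, then each $f\in C(\partial D)$ has a unique generalized solution $u_f$. For $f\in C_c^\infty(\mathbb R^n)$, we have $u_f\in f+W_0^{1,2}(D)$ and $\|u_f\|_{1,2}\le C\|f\|_{1,2}$. If $\lambda_1(D)>0$, then $u_f$ is given by (1.5).*

PROOF. (i) Under (b), Lemma 2.4 identifies $g$ with the solution of $\mathcal Lu=0$ in $1+W_0^{1,2}(D)$. This gives (c), and (c) implies (a).

Suppose that (a) holds but $\alpha_0:=-\lambda_1(D)\ge0$. The function $a(x):=1\wedge\mathbf E_x[Z_{\tau_D};\tau_D\le1]$ is strictly positive. For $\alpha>\alpha_0$, Lemma 2.4 and the Markov property give

$$G_\alpha a(x)\le\int_0^\infty\mathbf E_x[Z_{\tau_D};t<\tau_D\le t+1]\,dt\le g(x).$$

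The measure $\nu(E):=\mathbf E_{x_0}\int_0^{\tau_D}e^{-t}Z_t\mathbf 1_E(X_t)\,dt$ satisfies $\int g\,d\nu\le g(x_0)$. Since $D$ is connected, $\nu$ is equivalent to $m$ on $D$. So there is a function $0<k\le1$ with $\int kG_\alpha a\,dx\le g(x_0)$ for all $\alpha>\alpha_0$.

The resolvent has a pole of some order $j\ge1$ at $\alpha_0$. Thus $P:=\lim_{\alpha\downarrow\alpha_0}(\alpha-\alpha_0)^jG_\alpha$ is a nonzero positive operator. The last bound forces $Pa=0$. Then $P(\phi\wedge Na)=0$ for all $\phi\ge0$ in $L^2$ and all $N$. Letting $N\to\infty$ gives $P=0$, a contradiction.

(ii) Fix $\alpha>-\lambda_1(D)$. If $u$ is a generalized solution with zero data, Lemma 2.4 for $\mathcal L-\alpha$ gives $u-\alpha G_\alpha u=0$. So $u\in W^{1,2}_0(D)$, and hence $u=0$. For smooth $f$, existence and the norm bound follow from the Fredholm alternative.

For continuous $f$, take smooth $f_j\to f$ uniformly on $\partial D$. Let $u_j\in f_j+W_0^{1,2}(D)$ solve $(\mathcal L-\alpha)u_j=0$, and let $g_\alpha\in1+W_0^{1,2}(D)$ be the gauge of $\mathcal L-\alpha$. By Lemma 2.4,

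$$|u_i-u_j|\le g_\alpha\sup_{\partial D}|f_i-f_j|.$$

Caccioppoli's inequality holds under (1.6), so $u_j$ converges in $W^{1,2}_{\rm loc}(D)$ to a solution $u$ of $(\mathcal L-\alpha)u=0$. The displayed bound shows that $u$ is admissible and $u(X_{\tau_D-})=f(X_{\tau_D})$. As in [3], we remove the shift by putting $u_f:=u+\alpha G_0u$. The last assertion follows from Lemma 2.4. $\square$

**3. Factorization of weak solutions.** From now on we assume (1.2) and (1.3). We say that an open set $\Omega$ has *thick complement* if

$$|B(\xi,r)\setminus\Omega|\ge c_0r^n\qquad\text{for all }\xi\in\partial\Omega,\ 0<r\le1,$$

for some $c_0>0$. Bounded Lipschitz domains have this property. The following lemma, proved by Campanato's comparison method, replaces Meyers' estimate.

LEMMA 3.1. *If $\Omega\supset D$ is bounded and has thick complement, then $|\nabla v_\Omega|^2\in\mathbf K_n$. If (1.8) also holds, then $v_\Omega$ is continuous on $\mathbb R^n$.*

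PROOF. Write $e_F(x,r):=r^{2-n}\int_{B(x,r)}|F|^2dy$. There are $C,\gamma>0$ such that every $w\in W_0^{1,2}(\Omega)$ that is $\mathcal E$-harmonic in $\Omega\cap B(x,r)$ satisfies

$$e_{\nabla w}(x,s)\le C(s/r)^{\gamma}e_{\nabla w}(x,r),\qquad0<s<r\le1. \tag{3.1}$$

When $B(x,r)\subset\Omega$ or $x\in\partial\Omega$, this is the interior or boundary Hölder estimate ([13], Sections 8.9 and 8.10), combined with the Caccioppoli and Poincaré inequalities. For general $x$, put $d:=\operatorname{dist}(x,\partial\Omega)$. Only the case $s,d<r/8$ needs comment. There we use the interior estimate between the radii $s$ and $d$, if $s<d$. We then use the boundary estimate at a nearest boundary point between the radii $2(s\vee d)$ and $r/2$.

Take $w:=H_{\Omega\cap B(x,r)}v_\Omega$. Testing (1.7) with $v_\Omega-w$ gives $\int|\nabla(v_\Omega-w)|^2\le C\int_{B(x,r)}|\widehat{\mathbf b}|^2$. By (3.1), for a small fixed $\theta$, the function $e:=e_{\nabla v_\Omega}$ satisfies

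$$e(x,\theta r)\le\tfrac14e(x,r)+Ce_{\widehat{\mathbf b}}(x,r),\qquad r\le1. \tag{3.2}$$

Put $\kappa(r):=\sup_x\int_0^re(x,s)\,ds/s$. Integrate (3.2) against $dr/r$ over $(\varepsilon,1)$, absorb the first term on the right, and let $\varepsilon\to0$. This shows that $\kappa(1)<\infty$. Integrating over $(0,r)$ now gives $\kappa(\theta r)\le\frac14\kappa(r)+o(1)$ as $r\to0$. Hence $\kappa(0+)=0$.

Under (1.8), apply the same argument to the square root of (3.2). It gives $\sup_x\int_0^re(x,s)^{1/2}ds/s\to0$. The mean of $v_\Omega$ over $B(x,s)$ has $s$-derivative bounded by $Ce(x,s)^{1/2}/s$. These means therefore converge uniformly as $s\to0$, so $v_\Omega$ is continuous. $\square$

Henceforth $v:=v_{B_0}$, and $\kappa$, $\mathbf h$, $V$, $R$ are formed with this $v$. Then

$$|\mathbf h|^2+|V|\in\mathbf K_n,\qquad v_D=v-H_Dv.$$

In particular, $R$ is defined under $\mathbf P_x$ for every $x$, and $v-v_D$ is continuous in $D$. For a process $Y$, write $Y^*_U:=\sup_{t\le\tau_U}|Y_t|$. Part (i) below is the usual Khasminskii–John–Nirenberg argument.

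LEMMA 3.2. (i) *Let $Y$ be a CAF with $\sup_U\mathbf P_x(Y_U^*\ge\eta)\le\frac12$. Then $\mathbf E_x[Y_U^*]\le2\eta$ on $U$. If $p>0$ and $e^{p\eta}<2$, then $\mathbf E_x[e^{pY^*_U}]\le e^{p\eta}/(2-e^{p\eta})$.*

(ii) *The quantity $\omega(U):=\sup_x\mathbf E_x[(\log R)^*_U]$ is finite for open $U\subset D$. As $|U|\to0$, we have $\omega(U)\to0$ and $\sup_x\mathbf E_x[e^{p(\log R)^*_U}]\to1$ for every $p>0$.*

(iii) *$e^{pv}-1\in W_0^{1,2}(B_0)$ for every real $p$.*

PROOF. (i) Apply the strong Markov property when $|Y|$ first reaches $(j-1)\eta$. By induction, $\mathbf P_x(Y_U^*\ge j\eta)\le2^{-j}$, and both bounds follow.

(ii) Put $J':=|\mathbf h|^2+|V|$. For $t=C|U|^{2/n}$ we have $\sup_x\mathbf P_x(\tau_U>t)\le\frac12$. Therefore

$$\mathbf E_x\int_0^{\tau_U}J'(X_s)\,ds\le2\sup_y\mathbf E_y\int_0^tJ'(X_s)\,ds.$$

By the Kato condition and the Gaussian bound, the right side is finite and tends to $0$ with $t$. Now use Doob's inequality and (i).

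(iii) Let $w:=\exp(p((-j)\vee v\wedge j))-1$. Since $|\nabla v|^2$ satisfies (1.6),

$$\int|\nabla w|^2\le2p^2\int|\nabla v|^2(w^2+1)\le\tfrac12\int|\nabla w|^2+C\int w^2+C.$$

The Hölder and Sobolev inequalities give $\int w^2\le C_N+C|\{|v|>N\}|^{1/n}\int|\nabla w|^2$. Taking $N$ large bounds $\|\nabla w\|_2$ uniformly in $j$. $\square$

THEOREM 3.3. *If $\mathcal Lu=0$ weakly in an open set $U\subset D$, then $e^{-v}u$ and $e^{-v_D}u$ are continuous in $U$. If $u>0$ q.e., their continuous versions have no zeros.*

PROOF. It suffices to treat $\psi:=e^{-v}u$. For a small ball $B=B(z,r)\Subset U$, Lemma 2.4 and (2.4) give

$$\psi(x)=\mathbf E_x[R_{\tau_B}\psi(X_{\tau_B})],\qquad x\in B.$$

Hence $|\psi|\le\mathbf E_\cdot[R_{\tau_B}^4]^{1/4}H_B(e^{-4v})^{1/4}H_B(u^2)^{1/2}$. By Lemma 3.2 and (2.2), $\psi$ is locally bounded. Consequently,

$$\sup_B|\psi-H_B\psi|\le\sup_{\overline B}|\psi|\,\sup_x\mathbf E_x|R_{\tau_B}-1|\to0\qquad\text{as }r\to0.$$

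Each $H_B\psi$ is continuous at $z$. So $\psi$ has a limit at every $z\in U$ and is therefore continuous. Positivity follows from the Cauchy–Schwarz bound $(H_B\sqrt\psi)^2\le\psi\,\mathbf E_\cdot[R_{\tau_B}^{-1}]$. $\square$

**4. Boundedness of the gauge.** We first prove three lemmas that control

$$\Theta_U:=\sup_{t\le\tau_U}|v(X_t)-v(X_0)|.$$

Let $\bar v(x,s)$ be the mean of $v$ over $B(x,s)$, and put $\bar v(x,0):=v(x)$. For q.e. $x$, this is continuous in $s\ge0$ ([1], Section 6.2). Let $\rho_t:=\max_{s\le t}|X_s-X_0|$.

LEMMA 4.1. *For $r,\delta>0$,*

$$\mathbf P_x\Big(\sup_{t:\,\rho_t\le r}|v(X_t)-\bar v(x,\rho_t)|>\delta\Big)\le C\delta^{-2}\kappa(4r).$$

PROOF. For $k\ge0$, put $r_k:=2^{-k}r$, $c_k:=\bar v(x,2r_k)$ and $e_k:=e_{\nabla v}(x,2r_k)$. Then $\sum_ke_k\le C\kappa(4r)$. Let $E_k$ be the event that the deviation exceeds $\delta$ at some time with $r_k/2\le\rho_t\le r_k$. It is enough to prove that $\mathbf P_x(E_k)\le C\delta^{-2}e_k$.

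Poincaré's inequality gives $|\bar v(x,s)-c_k|\le C_0\sqrt{e_k}$ for $r_k/2\le s\le r_k$. If $C_0\sqrt{e_k}>\delta/2$, the required bound is trivial. Otherwise, put

$$S:=\{y:|y-x|\le r_k,\ |v(y)-c_k|>\delta/2\}.$$

Let $p(y)$ be the probability of hitting $S$ from $y$ before leaving $B(x,2r_k)$. By the strong Markov property, $\mathbf P_x(E_k)\le H_{B(x,r_k/2)}p(x)$.

The function $p$ is the equilibrium potential of $S$ in $B(x,2r_k)$. Comparing its energy with that of a cutoff of $2|v-c_k|/\delta$ gives

$$\mathcal E(p,p)\le C\delta^{-2}r_k^{n-2}e_k.$$

Since $H_{B(x,r_k/2)}p\le p$, Harnack's inequality shows that $p\ge l:=C^{-1}\mathbf P_x(E_k)$ on $B(x,r_k/4)$, with $l\le1$. The function $(p\wedge l)-lp$ vanishes q.e. on $S$, so it is $\mathcal E$-orthogonal to $p$. Hence

$$l^2r_k^{n-2}\le C\mathcal E(p\wedge l,p\wedge l)=C\mathcal E(p,p\wedge l)=Cl\,\mathcal E(p,p).$$

Thus $l\le C\delta^{-2}e_k$. $\square$

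LEMMA 4.2. *Let $Y$ and $\rho$ be continuous adapted processes starting from $0$, with $\rho$ nondecreasing, and let $T$ be a finite stopping time. Suppose that $Y$ or $e^Y$, stopped at $T$, is a local martingale. Suppose also that*

$$|Y_t-\phi(\rho_t)|\le\delta\qquad\text{for all }t\le T,$$

*where $\phi$ is continuous and deterministic. Then, for $j\ge1$,*

$$\mathbf P\Big(\sup_{t\le T}|Y_t|>(3j+2)\delta\Big)\le\Big(\frac{5e^{6\delta}}{1+5e^{6\delta}}\Big)^j.$$

PROOF. Define the deterministic levels $s_0:=0$ and

$$s_{j+1}:=\inf\{s>s_j:|\phi(s)-\phi(s_j)|=3\delta\},$$

with $\inf\emptyset=\infty$. Put $T_j:=\inf\{t:\rho_t\ge s_j\}$ and $p_j:=\mathbf P(T_j\le T)$. On $\{T<T_j\}$ we have $\sup_{t\le T}|Y_t|\le(3j+2)\delta$, so it suffices to bound $p_j$.

Let $\Psi(y)=y$ or $\Psi(y)=e^y-1$, according to the hypothesis. On $\{T_j\le T\}$ we have $|Y_t-Y_{T_j}|\le5\delta$ for $T_j\le t\le T_{j+1}\wedge T$. So $\zeta:=Y_{T_{j+1}\wedge T}-Y_{T_j}$ satisfies

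$$\mathbf E[\Psi(\zeta);T_j\le T]=0.$$

On $\{T_{j+1}\le T\}$ we have $|\zeta|\ge\delta$, and $\zeta$ has the nonrandom sign of $\phi(s_{j+1})-\phi(s_j)$. This contribution must be cancelled on $\{T_j\le T<T_{j+1}\}$. Therefore

$$\delta e^{-\delta}p_{j+1}\le5\delta e^{5\delta}(p_j-p_{j+1}),$$

and the result follows by induction. $\square$

LEMMA 4.3. *There are a constant $C_1$ and a nondecreasing function $K$ with the following property. Let $U\subset D$ be open. Let $w$ be either $v_D$ or $\log u$, where $u\in W^{1,2}_{\rm loc}(\mathbb R^n)$ is positive in $U$ and satisfies $\mathcal Lu=0$ there. If*

$$\delta>8\sup_U|w|+C_1\kappa(4\operatorname{diam}U)^{1/2}+64\,\omega(U),$$

*then $\sup_U\mathbf P_x(\Theta_U\ge K(\delta)\delta)\le\frac12$.*

PROOF. In the first case put

$$Y_t:=w(X_t)-w(x)-v(X_t)+v(x).$$

This is a local martingale up to $\tau_U$ by Lemma 2.1. In the second case add $\log R_t$ to the right side. Then $e^{Y_t}=Z_tu(X_t)/u(x)$ is a local martingale up to $\tau_U$ by Lemma 2.2.

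Let $\phi(s):=v(x)-\bar v(x,s)$ and $T:=\tau_U\wedge\inf\{t:|Y_t-\phi(\rho_t)|\ge\delta\}$. Consider the event

$$E:=\Big\{\sup_{t\le\tau_U}|v(X_t)-\bar v(x,\rho_t)|\le\delta/8,\ \ (\log R)^*_U\le\delta/8\Big\}.$$

If $C_1$ is large, Lemma 4.1 and Markov's inequality give $\mathbf P_x(E)\ge\frac34$. On $E$ we have $T=\tau_U$ and $\Theta_U<Y_U^*+\delta$. Let $j$ be the least integer for which the bound in Lemma 4.2 is at most $\frac14$. Then $K(\delta):=3j+3$ has the required property. $\square$

We can now prove the gauge theorem. Once $\lambda_1(D)>0$, its criteria involve neither $\mathbf b$ nor $q$.

THEOREM 4.4. *Let $D$ be a bounded domain, assume (1.2) and (1.3), and suppose that $\lambda_1(D)>0$.*

(i) *We have $g\asymp1$ on $D$ if and only if $H_D(e^{-v})\asymp e^{-v}$ on $D$. In that case $v_D$ is bounded.*

(ii) *If $D$ has thick complement, then $g\asymp e^{v_D}$ on $D$. Thus $g$ is bounded above, or away from zero, exactly when $v_D$ is bounded above, or below, respectively.*

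PROOF. (i) Replace $\mathbf b$ and $q$ on $D$ by $\widehat{\mathbf b}-A\nabla v$ and $\frac12A\nabla v\cdot\nabla v$. The new operator satisfies (1.3) and has $R\equiv1$ up to $\tau_D$. Its gauge is $e^vH_D(e^{-v})$, which is finite by Lemma 3.2(iii). By Theorem 2.5 its principal eigenvalue is positive.

It therefore suffices to prove the following. Suppose that $\mathcal L$ and $\mathcal L'$ satisfy (1.3), share $A$ and $\widehat{\mathbf b}$, and have positive principal eigenvalues. If $g\asymp1$, then $v_D$ is bounded and $g'\asymp1$.

Lemma 4.3 with $U=D$ and $u=g$, followed by Lemma 3.2(i), gives $\sup_D\mathbf E_x[\Theta_D]<\infty$. Hence $v_D=v-H_Dv$ is bounded. Jensen's inequality and (2.4) give $\inf_Dg'>0$. By Theorem 3.3, $g'$ is locally bounded in $D$.

For $t\le\tau_D$, write

$$Z_tg(X_t)/g(x)=e^{Y_t},\qquad Y=L-\tfrac12\langle L\rangle,$$

where $L$ is a continuous local martingale. The functional $Y$ is additive, and $C_2:=\sup_D\mathbf E_x[Y_D^*]$ is finite. Localization and the strong Markov property give, for every stopping time $T\le\tau_D$,

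$$\mathbf E_x[\langle L\rangle_{\tau_D}-\langle L\rangle_T\mid\mathcal F_T]\le2C_2.$$

So $L$ is a BMO martingale. The stochastic exponential of a continuous BMO martingale is bounded in $L^p$ for some $p>1$, with $p$ and the bound depending only on the BMO norm ([14], Theorem 3.1). Therefore $\mathbf E_x[Z_T^p]\le C$, uniformly in $x$ and $T\le\tau_D$.

Take $U=D\setminus S$ with $S\subset D$ compact and $|U|$ small. Since $Z'=ZR'/R$, Hölder's inequality and Lemma 3.2(ii) give $\sup_U\mathbf E_x[Z'_{\tau_U}]<\infty$. By Lemma 2.4,

$$g'(x)=\mathbf E_x[Z'_{\tau_U}g'(X_{\tau_U})]\le C\big(1\vee\sup_Sg'\big),\qquad x\in U.$$

(ii) Use $v_D$ in place of $v$ in (2.4), and call the resulting functional $\widetilde R$. By Lemma 3.1, Lemma 3.2(ii) applies to $\widetilde R$. We have $\psi:=e^{-v_D}g=\mathbf E_\cdot[\widetilde R_{\tau_D}]$. This is bounded away from zero by Jensen's inequality and is locally bounded by Theorem 3.3. With $U=D\setminus S$ as above,

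$$\psi(x)=\mathbf E_x[\widetilde R_{\tau_U}\psi(X_{\tau_U})]\le2\big(1\vee\sup_S\psi\big),\qquad x\in U.\qquad\square$$

**5. Regular boundary points.** The first result of this section does not require a finite gauge.

THEOREM 5.1. *Let $D$ be a bounded domain, assume (1.2) and (1.3), and suppose that $0$ is not an eigenvalue of $\mathcal L_D$. For $\xi\in\partial D$, the following are equivalent:*

(a) *$\lim_{D\ni x\to\xi}u_f(x)=f(\xi)$ for every $f\in C(\partial D)$;*

(b) *$\xi$ is regular for $(\Delta,D)$ and $\lim_{D\ni x\to\xi}v_D(x)=0$.*

PROOF. Put $D_r:=D\cap B(\xi,r)$, $\tau_r:=\tau_{D_r}$ and $\pi_r(x):=\mathbf P_x(\tau_r<\tau_D)$. Regularity is a local property, and it is the same for $\Delta$ and $\nabla\cdot(A\nabla)$ [15, 19]. So $\xi$ is regular for $(\Delta,D)$ if and only if

$$\lim_{D\ni x\to\xi}\pi_r(x)=0\qquad\text{for every }r>0. \tag{5.1}$$

Exceptional sets play no role here, because $\pi_r$ is continuous in $D_r$.

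Apply Lemma 4.3 in $D_r$, with $w=\log u_1$ under (a) and $w=v_D$ under (b). In either case we may take $\delta\to0$ as $r\to0$. By Lemma 3.2 and (2.4),

$$\varepsilon(r):=\sup_{x\in D_r}\Big(\mathbf E_x[\Theta_{D_r}]+\mathbf E_x[|Z_{\tau_r}-1|^4]^{1/4}\Big)\to0\qquad\text{as }r\to0.$$

Let $r$ be small, and let $\widetilde w\in W^{1,2}(\mathbb R^n)$ dominate $|u_f|$. Lemma 2.4 gives $u_f(x)=\mathbf E_x[Z_{\tau_r}u_f(X_{\tau_r})]$, where $u_f=f$ on $\partial D$. On $\{\tau_r<\tau_D\}$ we have $\tau_r=\tau_{B(\xi,r)}$. Hölder's inequality and (2.2) therefore give, for $x\in D_{r/2}$,

$$\big|u_f(x)-\mathbf E_x[f(X_{\tau_D});\tau_r=\tau_D]\big|\le\varepsilon(r)\|f\|_\infty+C_r\|\widetilde w\|_{1,2}\,\pi_r(x)^{1/4}. \tag{5.2}$$

Under (b), let $x\to\xi$ and then $r\to0$ in (5.2). This proves (a).

Now assume (a). Points have zero capacity, so there are $f_j\in C_c^\infty(\mathbb R^n)$ with $0\le f_j\le1=f_j(\xi)$ and $\|f_j\|_{1,2}\to0$. Use (5.2) with $\widetilde w=|u_{f_j}|$ and let $x\to\xi$. By Theorem 2.5(ii),

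$$1\le1-\limsup_{x\to\xi}\pi_r(x)+\varepsilon(r)+C_r\|f_j\|_{1,2}.$$

Thus $\limsup_{x\to\xi}\pi_r(x)\le\varepsilon(r)$. Since $\pi_r\le\pi_{r'}$ for $r'<r$, (5.1) follows.

Finally, $v_D-v$ is $\mathcal E$-harmonic in $D$, so

$$v_D(x)=\mathbf E_x[v(x)-v(X_{\tau_r})]+\mathbf E_x[v_D(X_{\tau_r});\tau_r<\tau_D].$$

By (2.2), $|v_D(x)|\le\varepsilon(r)+C_r\pi_r(x)^{1/2}$ on $D_{r/2}$. Let $x\to\xi$ and then $r\to0$ to obtain (b). $\square$

THEOREM 5.2. *Let $D$ be a bounded domain, assume (1.2) and (1.3), and suppose that $\lambda_1(D)>0$. The following are equivalent:*

(a) *for every $f\in C(\partial D)$, the equation $\mathcal Lu=0$ has a weak solution in $C(\overline D)$ with boundary values $f$;*

(b) *$D$ is Wiener regular, and $e^{v_D}$ extends to a continuous function from $\overline D$ to $[0,\infty)$ that equals $1$ on $\partial D$.*

*The solution is then unique and is given by (1.5). If we assume only that $0$ is not an eigenvalue of $\mathcal L_D$, then* (b) *still implies* (a), *with uniqueness.*

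PROOF. Under (b), $u_f$ is continuous in $D$ by Theorem 3.3 and attains its boundary values by Theorem 5.1. Uniqueness and (1.5) follow from Theorem 2.5.

Under (a), the continuous solution must be $u_f$. Theorem 5.1 then shows that $D$ is regular and that $v_D\to0$ at $\partial D$. Moreover, $g=u_1$ is continuous. By Theorem 3.3, $e^{-v_D}g$ is continuous and has no zeros. Hence $e^{v_D}$ is continuous in $D$. $\square$

COROLLARY 5.3. *Let $D$ be any bounded domain. Assume (1.2), (1.8) and $|\mathbf b|^2+|q|\in\mathbf K_n$. Then (2.4) defines $Z_{\tau_D}$ under $\mathbf P_x$ for every $x\in D$. Suppose that $g$ is finite at one point.*

(i) *The gauge lies between two positive constants at every point of $D$.*

(ii) *For $f\in C(\partial D)$, formula (1.5), taken at every $x\in D$, defines a bounded continuous weak solution. It tends to $f(\xi)$ at every point $\xi$ that is regular for $(\Delta,D)$.*

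(iii) *If $D$ is Wiener regular, this is the only weak solution in $C(\overline D)$ with boundary values $f$.*

PROOF. Since $e_{\widehat{\mathbf b}}(x,s)^{1/2}\le C\int_s^{2s}e_{\widehat{\mathbf b}}(x,t)^{1/2}dt/t$, condition (1.8) implies $|\widehat{\mathbf b}|^2\in\mathbf K_n$. By Lemma 3.1, $v$ is bounded and continuous. So (2.4) has no exceptional set, and $v_D=v-H_Dv$ tends to $0$ at regular points. Theorems 2.5, 3.3, 4.4, 5.1 and 5.2 give all the assertions q.e.

Let $u_f$ denote the continuous version. Fix any $x\in D$ and put $B=B(x,r)\Subset D$. Exceptional sets are polar, so the strong Markov property gives

$$\mathbf E_x[Z_{\tau_D}f(X_{\tau_D})]=\mathbf E_x[Z_{\tau_B}u_f(X_{\tau_B})].$$

The proof of Lemma 3.2(ii) is valid for every starting point. Hence the right side tends to $u_f(x)$ as $r\to0$. $\square$

REMARK 5.4. Condition (1.8) holds for $\widehat{\mathbf b}\in L^p$, $p>n$, by Hölder's inequality. It holds when the square root of the Kato modulus of $|\widehat{\mathbf b}|^2$ is Dini integrable, as in [21]. For $n\ge3$ it also holds for $\widehat{\mathbf b}\in L^{n,1}$, as in [24]. Indeed, $e_{\widehat{\mathbf b}}(x,s)\le Cs^2(|\widehat{\mathbf b}|^2)^{**}(s^n)$, and the averaged rearrangement $k\mapsto k^{**}$ is bounded on $L^{n/2,1/2}$.

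**6. Examples.** Let $n=3$, $A=I$ and $\ell(x):=1\vee\log(1/|x|)$. Given $\varphi\in W^{1,2}(\mathbb R^3)$ with $|\nabla\varphi|^2\in\mathbf K_3$, take

$$\widehat{\mathbf b}=-\mathbf b=\tfrac12\nabla\varphi,\qquad q=\tfrac12|\nabla\varphi|^2\qquad\text{on }D.$$

Then (1.3) holds, and (2.4) applies with $\varphi$ in place of $v$ and $R\equiv1$. Hence

$$g=e^\varphi H_D(e^{-\varphi}),\qquad v_D=\varphi-H_D\varphi.$$

Note that $|\nabla\log\ell|^2=|x|^{-2}\ell^{-2}\mathbf 1_{\{|x|<1/e\}}\in\mathbf K_3$.

EXAMPLE 6.1. Let $D=B(0,1/e)$ and $\varphi=\beta\log\ell$. Then $g=\ell^\beta$ is finite off the origin. It is unbounded for $\beta>0$ and has infimum $0$ for $\beta<0$. Logarithmic examples of this kind are known; see [17, 21].

EXAMPLE 6.2. *A boundary point of a ball can be irregular even though $g\asymp1$.* Let $D$ be a ball, and let the distinct points $x_j\in D$ converge to $\xi\in\partial D$. Put

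$$\varphi_j(x):=1\wedge(\log\ell(x-x_j)-N_j)^+,\qquad\varphi:=\sum_j\varphi_j.$$

Choose $N_j$ so large that the supports are disjoint compact subsets of $D$ and $\sup_x\int|x-y|^{-1}|\nabla\varphi_j(y)|^2dy\le2^{-j}$. Then $|\nabla\varphi|^2\in\mathbf K_3$ and $v_D=\varphi$. The gauge $g=e^\varphi$ is continuous in $D$, takes values in $[1,e]$, and satisfies $g(x_j)=e$. So there is no solution in $C(\overline D)$ with boundary values $1$.

EXAMPLE 6.3. *Thickness cannot be replaced by Wiener regularity in Theorem 4.4(ii).* Let $K_k$ be the closed ball with center $(e^{-k},0,0)$ and radius $e^{-k}/k$. Put

$$D:=B(0,1/e)\setminus\Big(\{0\}\cup\bigcup_{k\ge k_0}K_k\Big),\qquad\varphi:=\beta\log\ell.$$

Since $\sum1/k=\infty$, the domain is Wiener regular.

Let $S_k:=\{|y|=e^{-k+1/2}\}$. For $k\ge k_0\ge4$, Brownian motion started on $S_{k+1}$ hits $\bigcup_iK_i$ before $S_k$ with probability between $c_1/k$ and $c_2/k$. The constants $c_1,c_2>0$ are absolute, as follows by scaling from the capacity of a ball. Take $k_0\ge2c_2$.

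Write $N:=\ell(x)$ and $L:=\ell(X_{\tau_D})$. The hitting probability of a ball and the strong Markov property at the spheres give

$$\mathbf P_x(L\ge N+t)\le e^{-t}\quad(t\ge0),\qquad\mathbf P_x(L\le s)\le C(s/N)^{c_1}\quad(1\le s\le N).$$

Hence $v_D(x)=\beta\,\mathbf E_x[\log(N/L)]$ is bounded. On the other hand, for $x\in S_k$,

$$g(x)\ge N^\beta\,\mathbf P_x(L=1)\ge cN^\beta\prod_{i=k_0}^{k-1}(1-c_2/i)\ge c'k^{\beta-2c_2}.$$

So for $\beta>2c_2$ the gauge is finite but unbounded.

REMARK 6.4. Hypothesis (1.3) cannot be weakened to (1.6) in Theorems 3.3, 4.4 and 5.2. In $B(0,1/e)\subset\mathbb R^3$, take $\mathbf b=\widehat{\mathbf b}=0$ and $q=\varepsilon|x|^{-2}\ell^{-1}\in L^{3/2}$. Then $v_D=0$, and $\lambda_1(D)>0$ for small $\varepsilon>0$ by Hardy's inequality. Yet $g(x)\ge\mathbf E_x\int_0^{\tau_D}q(X_s)\,ds$ is unbounded.

As in [8], we have assumed throughout that $A$ is symmetric. The nonsymmetric matrices allowed in [3–5, 21, 24] are not treated here.
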